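\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Srel}{S_{\mathrm{rel}}}

\title{\bf Swing Surfaces as Conditional Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give swing surfaces in AdS$_3$/CFT$_2$ an information-theoretic interpretation beyond the vacuum. Splitting a boundary interval into two nearly null pieces defines a quantum conditional entropy. We show that it equals the signed length of the swing surface over $4G$, plus the difference of the boost energies of matter crossing two light sheets. The state may be pure or mixed, its entropy need not factorize into left- and right-moving parts, and the matter may backreact nonlinearly. In particular, the bare length is a conditional entropy for BTZ black holes with arbitrary boundary gravitons. We then determine how the mutual information interpretation of Caminiti and Pasterski is corrected away from the vacuum. We also show that their mutual information diverges in the null limit at any finite central charge, whereas the null and semiclassical limits of the conditional entropy commute. Finally, we express the length of the BTZ inner horizon through ordinary von Neumann entropies.
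\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In AdS/CFT, we know what the area of a boundary-anchored extremal surface measures: it is the entropy of a boundary region \cite{RT,HRT}. A holographic description of flat spacetime should contain a statement of the same kind, and in three dimensions there is a well-studied candidate for the surface. The \emph{swing surface} \cite{JSW,HR,AJSZ} consists of two null ropes, which hang from the endpoints of a boundary interval, and a spacelike bench which joins them. The length of the bench reproduces a formula proposed for the entanglement entropy of BMS-invariant field theories \cite{BBGR}. That formula, however, is UV finite and takes either sign, and it is not the flat limit of an entanglement entropy \cite{CP,MS}. What, then, does the bench measure?

Caminiti and Pasterski \cite{CP} recently addressed this question by lifting the swing to AdS$_3$, where the dual theory is an ordinary CFT. They split an interval $A$ into nearly null intervals $V_1$ and $X_1$, split its complement into $V_2$ and $X_2$, and found
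\begin{equation}
\frac{\operatorname{Length}(\gamma_{\rm swing})}{4G}=\frac12\max\{I(V_1:V_2),\,I(X_1:X_2)\}\,.
\label{CPformula}
\end{equation}
Their derivation applies to the vacuum and to special pure states whose entropy is a sum of left- and right-moving terms. It does not cover black holes or generic spinning defects. They also related the swing to an inner horizon (see also \cite{WXZ}), which yields an interpretation provided that inner horizons have one. Subsequently, Sim\'on and Yu \cite{SY} matched bench lengths to two-point functions in a flipped representation of the Virasoro algebra, and conjectured a sign rule for entropies in that representation. All of these identifications concern locally AdS$_3$ geometries.

In this work we remove the assumptions of purity, factorization and local AdS$_3$ geometry, while staying within the ordinary unitary CFT. Write $A=V\cup X$ for the same nearly null splitting, and let $R$ purify $A$. Our main result is
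\begin{equation}
S(R|X)\;\longrightarrow\;\frac{\cL(A)}{4G}+K_V-K_X
\label{intro-main}
\end{equation}
in the null limit. Here $S(R|X)=S(V)-S(X)$ is the conditional entropy and $\cL(A)$ is the \emph{signed} length of the bench. The quantities $K_V$ and $K_X$ are the boost energies of matter crossing the two light sheets that stretch between the boundary and the swing. They vanish in pure gravity. The hypotheses, listed in section \ref{sec:setup}, are standard falloff and causality conditions, the maximin formula, and the existence of the swing.

The difference $S(V)-S(X)$ already appears in \cite{CP}, as an intermediate step justified by factorization. What is new is that the null limit \emph{produces} the factorization, even in states that do not otherwise have it. We prove this from the maximin formula, with matter present. We then show, by following the two light cones into the bulk, that the resulting function of the boundary stress tensor equals the right-hand side of \eqref{intro-main}.

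Equation \eqref{intro-main} settles several puzzles. The sign of the swing entropy is the sign of a conditional entropy, which has an operational meaning in quantum state merging \cite{HOW}. The two competing swing candidates found in \cite{CP} compute the conditional entropies of $A$ and of its complement, so there is no need to minimize over them. The mutual information in \eqref{CPformula} turns out to measure the \emph{sum} of the two candidates, reduced by the black hole entropy. Finally, inner horizon lengths follow from entropies of subregions, with no need to postulate a new boundary quantity.

The plan of the paper is the following. Section \ref{sec:setup} defines the two sides of \eqref{intro-main}. Section \ref{sec:main} derives the equality, checks it in examples, takes its flat limit and shows that the matter term cannot be dropped. Section \ref{sec:MI} compares it with \eqref{CPformula}, both classically and at finite central charge. Section \ref{sec:inner} treats inner horizons, and we close with open questions. The maximin argument is given in appendix \ref{app:maximin}.

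\section{Nearly null intervals and swings with matter}
\label{sec:setup}

In this section, we specify the spacetimes we consider and then define the boundary and bulk quantities to be compared.

\subsection{Spacetimes}
\label{sec:spacetimes}

We work in Einstein gravity with minimally coupled matter, so that $c=\bar c=3\ell/2G$. The boundary cylinder has null coordinates $y^\pm=\phi\pm\tau$ with $\phi\sim\phi+2\pi$. We make three assumptions.

\begin{enumerate}
\item[(i)] \emph{Falloff.} Near the boundary, the metric is $g=\ell^2\bar g/z^2$ with
\begin{equation}
\bar g=dz^2+dy^+dy^-+z^2\left[U_+(y^+)(dy^+)^2+U_-(y^-)(dy^-)^2\right]+O(z^{2+\delta})
\label{FG}
\end{equation}
for some $0<\delta\le2$. The remainder has only $y$ components, and differentiating it costs one power of $z$ for each $\partial_z$. The smooth periodic functions $U_\pm=\frac{12\pi}{c}\langle T_{\pm\pm}\rangle$ give the boundary stress tensor, with $U_\pm=-1/4$ in the vacuum.

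\item[(ii)] \emph{Causality.} The conformal completion is globally hyperbolic with timelike boundary \cite{AFS}. Boundary points joined by a timelike curve in the completion are also timelike separated within the boundary. The latter property is required of any spacetime with a causal dual, and is tied to the null energy condition in \cite{GaoWald}.

\item[(iii)] \emph{Maximin.} At leading order in $c$, the entropy of an interval is given by the maximin formula \cite{Wall}. That is, we minimize the length of homologous curves on an achronal Cauchy slice, maximize over slices, and divide by $4G$. The curves and slices are anchored at $z=\epsilon$ above the endpoints. The result is the length of the HRT geodesic over $4G$.
\end{enumerate}

Our formulas involve the stress tensor through Hill's equation. We define $\psi_\pm(y,y')$ by
\begin{equation}
\partial_{y'}^2\psi_\pm=U_\pm(y')\,\psi_\pm\,,\qquad \psi_\pm(y,y)=0\,,\qquad \partial_{y'}\psi_\pm\big|_{y'=y}=1\,.
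\label{Hill}
\end{equation}
This function is antisymmetric, and in the vacuum it is $2\sin\frac{y'-y}{2}$. In appendix \ref{app:causal} we show that (i) and (ii) imply $\psi_\pm>0$ for $0<y'-y<2\pi$.

Without matter, \eqref{FG} is the Ba\~nados metric \cite{Banados},
\begin{equation}
\bar g=dz^2+(dy^++z^2U_-dy^-)(dy^-+z^2U_+dy^+)\,.
\label{Banados}
\end{equation}
On any range of $y^\pm$ where $\psi_\pm>0$, one can write $\psi_\pm=[F_\pm(y')-F_\pm(y)]/\sqrt{F_\pm'(y)F_\pm'(y')}$, with $F_\pm$ a ratio of two solutions of Hill's equation. There is then an isometry \cite{Roberts} from a neighborhood of this part of the boundary into Poincar\'e AdS$_3$, $ds^2=\ell^2(dZ^2+dx^+dx^-)/Z^2$, of the form
\begin{equation}
x^\pm=F_\pm(y^\pm)+O(z^2)\,,\qquad Z=z\sqrt{F_+'F_-'}+O(z^3)\,.
\label{Roberts}
\end{equation}
The Poincar\'e geodesic between two boundary points has regulated length \cite{Roberts,SJY}
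\begin{equation}
L=\ell\log\frac{\psi_+(y_1^+,y_2^+)\,\psi_-(y_1^-,y_2^-)}{\epsilon^2}\,.
\label{geod}
\end{equation}
In general, \eqref{geod} does not give the entropy. The geodesic may run into matter, or another geodesic may be shorter.

\subsection{Boundary construction}
\label{sec:bdy}

Let $A$ run from $p_1=(y_1^+,y_1^-)$ to $p_2=(y_2^+,y_2^-)$, with $0<\Delta y^\pm<2\pi$, and abbreviate $\psi_\pm(A)=\psi_\pm(y_1^\pm,y_2^\pm)$. The past tip of the causal diamond $D(A)$ is $q=(y_1^+,y_2^-)$. We push it slightly into the diamond, to $q_\eta=(y_1^++\eta,\,y_2^--\eta)$, and bend $A$ so that it passes through this point. As in \cite{CP}, this gives two nearly null intervals, with extents
\begin{equation}
X=[p_1,q_\eta]:\ \ (\eta,\,\Delta y^--\eta)\,,\qquad\quad V=[q_\eta,p_2]:\ \ (\Delta y^+-\eta,\,\eta)\,.
\end{equation}
Let $R$ purify $V\cup X$. For a pure state, $R$ is the complementary interval $\bar A$; for a mixed state, it also includes a purifier of the whole circle. Since $S(R\cup X)=S(V)$, the conditional entropy is
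\begin{equation}
S(R|X)\equiv S(R\cup X)-S(X)=S(V)-S(X)\,.
\end{equation}
Both intervals have two endpoints, so the UV divergences cancel. We send $\epsilon\to0$ first and define
\begin{equation}
\cS(A)\equiv\lim_{\eta\to0}S(R|X)\,.
\label{defS}
\end{equation}

With a regulator in place, this quantity has a standard operational meaning \cite{HOW}. Suppose the holder of $R$ wishes to transfer her share of many copies of the state to the holder of $X$, preserving all correlations with $V$ and using free classical communication. The optimal entanglement cost per copy is $S(R|X)$. A negative value means that the parties end the protocol with more entanglement than they brought to it.\footnote{State merging was used to interpret the lengths of convex bulk curves in \cite{CHLS}.}

\subsection{Bulk construction}
\label{sec:bulk}

Next, consider the past light cones of $p_1$ and $p_2$. We label the rays leaving $p_i$ by a rapidity $\theta_i$, defined at the boundary by
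\begin{equation}
\frac{dy^+}{dz}=-e^{\theta_i}\,,\qquad \frac{dy^-}{dz}=e^{-\theta_i}\,.
\label{rapidity}
\end{equation}
The \emph{ropes} are the radial rays, $\theta_i=0$. On each ray, let $\lambda$ be an affine parameter with $\lambda\to-\infty$ at the boundary, and let $k_i=\partial_\lambda$. The separation of neighboring rays is $\partial_{\theta_i}=J_ie_i$ modulo $k_i$, where $e_i$ is a continuous unit vector orthogonal to $k_i$. Near the boundary, the rays are straight lines in $(z,y^\pm)$, and \eqref{rapidity} gives $J_i\to\ell$. We allow $J_i$ to change sign at caustics.

As we verify in section \ref{sec:bulkpersp}, the two cones cross along a curve $\gamma$ which leaves the boundary at $q$. We assume that $\gamma$ continues smoothly until it has met both ropes, and we call the part between the ropes the \emph{bench}.

The vectors $k_1$ and $k_2$ are never parallel on $\gamma$, because a ray has only one future endpoint. We may therefore choose $e_1$ and $e_2$ orthogonal to both of them, and hence along $\gamma$. The frames $(k_1,k_2,e_1)$ and $(k_2,k_1,e_2)$ have the same orientation, since the two cones are labeled in the same way. It follows that $e_2=-e_1$, and the signed length element of $\gamma$ is
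\begin{equation}
ds=J_1\,d\theta_1=-J_2\,d\theta_2\,.
\label{ds}
\end{equation}
It is positive as $\gamma$ leaves $q$. We define the signed length of the swing by
\begin{equation}
\cL(A)=\int_{\text{rope }1}^{\text{rope }2}ds\,.
\end{equation}
In the absence of caustics, $|\cL|$ is the proper length of the bench, and the sign records which rope is met first.

If no matter crosses the cones, both have vanishing expansion. The bench is then a geodesic orthogonal to the ropes, which is the usual swing surface. For Ba\~nados geometries such as black holes and defects, the cones are understood to be continued in AdS$_3$ using \eqref{Roberts}. This is how the swing is computed in \cite{CP,SY}, and it always meets both ropes.

Lastly, we need the matter terms. Let $N_V$ be the part of the cone of $p_2$ swept out by the rays that end on $\gamma$ between rope 2 and $q$. This is a triangular light sheet whose edges are the rope, a piece of $\gamma$, and the null limit of $V$. Define $N_X$ in the same way from the cone of $p_1$. Writing $\lambda_*$ for the value of $\lambda$ on $\gamma$, we set
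\begin{equation}
\begin{aligned}
K_V&=2\pi\int_0^{\infty}d\theta_2\int_{-\infty}^{\lambda_*}d\lambda\,J_2\,(\lambda_*-\lambda)\,T_{kk}\,,\\
K_X&=2\pi\int_{-\infty}^{0}d\theta_1\int_{-\infty}^{\lambda_*}d\lambda\,J_1\,(\lambda_*-\lambda)\,T_{kk}\,,
\end{aligned}
\label{Kdef}
\end{equation}
where $T_{kk}$ is the null component of the bulk matter stress tensor and the $\theta$ integrals are taken along $\gamma$. These are the boost energies about $\gamma$ familiar from horizon thermodynamics \cite{Jacobson}. They do not depend on the normalization of $\lambda$. They are nonnegative if the null energy condition holds and the sheets have no caustics.

\section{The swing surface as a conditional entropy}
\label{sec:main}

In this section, we show that under the assumptions of section \ref{sec:setup},
\begin{equation}
\cS(A)\;=\;\frac c6\log\frac{\psi_+(A)}{\psi_-(A)}\;=\;\frac{\cL(A)}{4G}+K_V-K_X\,.
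\label{main}
\end{equation}
We establish the two equalities in turn.

\subsection{Boundary perspective}
\label{sec:bdypersp}

The first equality rests on the following fact. Let $B_\eta$ be intervals with $\Delta y^-=\eta$ which tend to a null segment $y_a\le y^+\le y_b$, where $0<y_b-y_a<2\pi$. Then in any spacetime obeying (i)--(iii),
\begin{equation}
S(B_\eta)=\frac c6\left[\log\frac{\eta\,\psi_+(y_a,y_b)}{\epsilon^2}+o(1)\right]\qquad\text{as }\eta\to0\,.
\label{nullS}
\end{equation}
The same holds with $+$ and $-$ exchanged. If a neighborhood of the segment is free of matter, then $4G\,S(B_\eta)$ equals \eqref{geod} exactly for all sufficiently small $\eta$.\footnote{In higher dimensions, the entropy of a null slab in an interacting theory is likewise fixed by the stress tensor \cite{BCFM}. For the stress tensor contribution to entropies of heavy states in two dimensions, see \cite{ABGH1}.}

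The geodesic \eqref{geod} for such an interval only reaches $z\sim\sqrt\eta$, so it is natural to expect \eqref{nullS}. However, two things must be excluded. Matter extends all the way to the boundary, where a highly boosted curve might feel it. Also, a distant geodesic that is almost null might be shorter. Appendix \ref{app:maximin} deals with both. There we trap the metric between two Ba\~nados metrics, use one to bound the minimal length on every slice from above, and use the other to build a slice on which no curve is too short.

Applying \eqref{nullS} to $V$ and to $X$, the factors of $\eta/\epsilon^2$ cancel and we obtain the first equality in \eqref{main}. We emphasize that nothing was assumed about the entropy of $A$ itself. Its HRT surface may pass through matter or wrap a horizon.

\subsection{Bulk perspective}
\label{sec:bulkpersp}

To prove the second equality, we compute $\theta_1+\theta_2$ at the boundary end of $\gamma$ and then track it inward to the bench.

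\paragraph{Near the tip}
Consider a ray from $p_2$ with large positive rapidity, and set
\begin{equation}
a=e^{-\theta_2}\,,\qquad z=a\,\zeta\,,\qquad y^-=y_2^-+a^2v\,.
\end{equation}
In these variables, the initial direction \eqref{rapidity} is independent of $a$, namely $d\zeta=dv=-dy^+$. The metric \eqref{FG} becomes
\begin{equation}
a^{-2}\bar g=d\zeta^2+dy^+dv+\zeta^2\,U_+(y^+)(dy^+)^2+O(a^\delta)\,,
\label{Penrose}
\end{equation}
where the estimate also holds for two derivatives, on bounded ranges of $\zeta$ and $v$. Null geodesics are insensitive to the overall factor, so as $a\to0$ the ray converges to a geodesic of the plane wave in \eqref{Penrose}. There $y^+$ is an affine parameter and the transverse equation is $\zeta''=U_+\zeta$. This is Hill's equation, and the initial data select $\zeta=\psi_+(y^+,y_2^+)$. The same argument applies to the rays from $p_1$ with large negative rapidity. Hence
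\begin{equation}
\begin{aligned}
\text{cone of }p_2:&\qquad z=e^{-\theta_2}\left[\psi_+(y^+,y_2^+)+o(1)\right],&& y^-=y_2^-+O(e^{-2\theta_2})\,,\\
\text{cone of }p_1:&\qquad z=e^{\theta_1}\left[\psi_-(y_1^-,y^-)+o(1)\right],&& y^+=y_1^++O(e^{2\theta_1})\,.
\end{aligned}
\label{graze}
\end{equation}
Since $\psi_\pm>0$, these rays stay in the bulk until after they pass $q$. Near $q$, the cones are tangent to the planes $y^-=y_2^-$ and $y^+=y_1^+$, so they cross transversally in a curve $\gamma$ ending at $q$, as claimed above. Equating the two values of $z$ on this curve gives
\begin{equation}
\lim_{x\to q}\,(\theta_1+\theta_2)(x)=\log\frac{\psi_+(A)}{\psi_-(A)}\,,\qquad x\in\gamma\,.
\label{corner}
\end{equation}

\paragraph{Into the bulk}
A null congruence in three dimensions has no shear. The Raychaudhuri equation is therefore \emph{linear} in $J$, with no approximation:
\begin{equation}
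\partial_\lambda^2J=-8\pi G\,T_{kk}\,J\,.
\label{Ray}
\end{equation}
This is the Jacobi equation, so it remains valid through caustics. By \eqref{FG} and Einstein's equations, $T_{kk}=O(z^{4+\delta})$ near the boundary, where $\lambda\sim-1/z$. Thus $\partial_\lambda J$ has a limit there, and the limit must vanish because $J\to\ell$. Integrating twice,
\begin{equation}
\ell-J(\lambda_*)=8\pi G\int_{-\infty}^{\lambda_*}d\lambda\,(\lambda_*-\lambda)\,T_{kk}\,J\,.
\label{Jint}
\end{equation}
For the grazing rays, the right-hand side is $O(e^{-\delta|\theta|})$. Indeed, the leading term in \eqref{Penrose} describes the source-free metric \eqref{Banados} with $U_-=0$, so in the rescaled coordinates $T_{kk}$ carries a factor of $a^\delta$. The integrals \eqref{Kdef} therefore converge.

Now pick a point $x\in\gamma$ near $q$. Using \eqref{ds}, we measure the distance from $x$ to each rope with the rapidity of that rope's own cone:
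\begin{equation}
\begin{aligned}
\cL(A)&=\int_0^{\theta_2(x)}J_2\,d\theta_2-\int_{\theta_1(x)}^0J_1\,d\theta_1\\
&=\ell\,(\theta_1+\theta_2)(x)-\int_0^{\theta_2(x)}(\ell-J_2)\,d\theta_2+\int_{\theta_1(x)}^0(\ell-J_1)\,d\theta_1\,.
\end{aligned}
\end{equation}
Sending $x\to q$ and inserting \eqref{corner} and \eqref{Jint}, we arrive at
\begin{equation}
\cL(A)=\ell\log\frac{\psi_+(A)}{\psi_-(A)}-4G\,K_V+4G\,K_X\,.
\end{equation}
Since $c/6=\ell/4G$, this completes the derivation of \eqref{main}. The argument is local along the cones, so it applies in any smooth extension of the spacetime, including behind horizons.

The same steps cover non-radial ropes \cite{GM,SY}. If the ropes have rapidities $\vartheta_1$ and $\vartheta_2$, the sheets end there, and the right-hand side of \eqref{main} shifts by $-\frac c6(\vartheta_1+\vartheta_2)$. By \eqref{nullS}, the left-hand side shifts by the same amount if we give $V$ and $X$ widths in the ratio $\eta_V/\eta_X=e^{-\vartheta_1-\vartheta_2}$.

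\subsection{Examples and the flat limit}
\label{sec:examples}

\paragraph{Black holes and defects}
For Ba\~nados geometries, the matter terms vanish and the signed swing length is a conditional entropy. A BTZ black hole with horizon radii $r_+$ and $r_-\ge0$ has $U_\pm=(r_+\pm r_-)^2/4\ell^2$, for one sense of rotation, so
\begin{equation}
\cS(A)=\frac{\cL(A)}{4G}=\frac{\ell}{4G}\log\frac{(r_+-r_-)\sinh\frac{(r_++r_-)\Delta y^+}{2\ell}}{(r_++r_-)\sinh\frac{(r_+-r_-)\Delta y^-}{2\ell}}\,.
\label{BTZ}
\end{equation}
This holds for every $A$, including intervals whose entropy has reached the plateau.

Substituting $r_\pm\to ib_\pm$ gives the first swing candidate computed in \cite{CP} for spinning defects, including its additive constant. Their second candidate has $\Delta y^\pm\to2\pi-\Delta y^\pm$, and is $\cS(\bar A)$. Defects are singular and fall outside assumption (ii), but one can check \eqref{nullS} directly from the two-candidate entropy formula used in \cite{CP}. For $0<b_+\pm b_-<\ell$, the length of the first geodesic tends to $-\infty$ as $\eta\to0$, while that of the second stays finite.\footnote{At $b_++b_-=\ell$, both lengths diverge for the interval $X$. That entropy formula then gives $\cS(A)=\cS(\bar A)$, equal to one of the two swing candidates. These are the special excited states for which \cite{CP} proposed \eqref{CPformula}.}

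\paragraph{A star}
To test the matter terms, place a small star of mass $m$ at rest at the center of global AdS$_3$, and take $\Delta\tau>0$. The curve $\gamma$ runs from the past tip of $D(A)$ to that of $D(\bar A)$, so $A$ and $\bar A$ share one bench, with $\cL(A)=\cL(\bar A)$. According to \eqref{main}, $\cS(A)-\cS(\bar A)$ must equal the boost energy through the whole cone of $p_2$ minus that through the whole cone of $p_1$, both cut off at $\gamma$. Only the first of these is crossed by the star. In AdS$_3$, rope 2 passes through the center and reaches $\gamma$ after a further affine distance $\ell\sin\Delta\tau/(\cos\Delta\tau-\cos\Delta\phi)$, for a ray of unit frequency at the center. To first order in $m$, we thus predict
\begin{equation}
\cS(A)-\cS(\bar A)=\frac{2\pi m\ell\,\sin\Delta\tau}{\cos\Delta\tau-\cos\Delta\phi}\,.
\label{star}
\end{equation}
On the other hand, the exterior of the star has $\psi_\pm=\frac2\alpha\sin\frac{\alpha\Delta y^\pm}{2}$ with $\alpha=1-4Gm$. Expanding the middle expression in \eqref{main} gives $\pi m\ell\,(\cot\frac{\Delta y^-}2-\cot\frac{\Delta y^+}2)$, which equals \eqref{star}. We see that the mismatch between the two swing candidates is the boost energy of the source.

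\paragraph{Flat limit}
Asymptotically flat vacuum solutions are labeled by functions $\Theta(\phi)$ and $\Xi(\phi)$. They arise from \eqref{Banados} by setting $U_\pm=\frac14\Theta\pm\frac1{2\ell}\Xi$ and $\tau=u/\ell$, and sending $\ell\to\infty$ \cite{BGG}. Let $\psi$ solve \eqref{Hill} with potential $\Theta/4$, and suppose it is positive on the interval. First-order perturbation theory gives $\delta\psi(y,y')=\int_y^{y'}\psi(y,\phi)\,\delta U(\phi)\,\psi(\phi,y')\,d\phi$. The terms of order $\ell$ in $\cS$ cancel, leaving
\begin{equation}
\cS(A)\to\frac{1}{2G}\left(u_1\partial_{\phi_1}+u_2\partial_{\phi_2}\right)\log\psi(\phi_1,\phi_2)+\frac1{4G}\int_{\phi_1}^{\phi_2}d\phi\,\frac{\psi(\phi_1,\phi)\,\psi(\phi,\phi_2)}{\psi(\phi_1,\phi_2)}\,\Xi(\phi)\,.
\label{flat}
\end{equation}
For $\Theta=-1$, the first term is the formula $\frac{\Delta u}{4G}\cot\frac{\Delta\phi}2$ of \cite{BBGR}, and the second is the linearized correction found in \cite{GM}. (See \cite{GPR} for BMS entropies in general backgrounds.) The flat-space swing entropy is thus a limit of conditional entropies, with its sign intact. In particular, the negative values noted in \cite{GM} need not be excluded.

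\subsection{Can the matter term be removed?}
\label{sec:nogo}

One might hope that some other function of $\rho_A$ computes the bare length in all states, such as the hypothetical quantity $S_*(\rho_A)$ of \cite{CP}. We now show that this is impossible in a theory with a propagating bulk field. It suffices to work to first order in its stress tensor, in the geometric optics regime.

Start in global AdS$_3$ with $\cL(A)>0$, and pick a point $x$ inside $N_X$. The future light cone of $x$ meets the boundary in a spacelike curve through $p_1$. This curve enters $D(\bar A)$, so some null geodesic joins $x$ to a point $y$ inside $D(\bar A)$. Act on the vacuum with a unitary $\exp(i\int j\,\mathcal O)$, where $\mathcal O$ is dual to the bulk field and $j$ is a wave packet supported near $y$ and tuned to this geodesic. The unitary commutes with all operators in $D(A)$, so $\rho_A$ and $\cS(A)$ are unchanged.

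Evolved to the past, the new state contains a pulse which crosses $N_X$ at $x$. It does not cross $N_V$: between $y$ and $x$ it lies outside $J^-(p_2)$, and beyond $x$ it lies inside $I^-(p_1)$, while $N_V$ meets neither region. Hence $K_X>0$ and $K_V=0$, and \eqref{main} shows that the bench has grown by $4GK_X$.

The conclusion is the same if one prefers to define the bench as the extremal geodesic between the ropes \cite{AJSZ}. The two definitions agree in the vacuum, where the length is stationary, so their lengths also agree at first order. In either case, two states with the same $\rho_A$ have different swing lengths.

\subsection{Assumptions and limitations}

The first equality in \eqref{main} uses only (i)--(iii). The second requires the swing to exist, which can fail if matter creates a singularity that cuts off $\gamma$. In that case, $\cS(A)$ is still the swing length of the Ba\~nados geometry with the same boundary stress tensor. Beyond first order in the matter, our bench is in general not a geodesic, and we make no claim about the extremal one. The falloff (i) allows unsourced scalars of dimension $\Delta>1$, but not lighter scalars or boundary sources. We have not considered Chern-Simons terms.

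\section{Comparison with the mutual information}
\label{sec:MI}

In this section, we first find the correct form of \eqref{CPformula} in general states. We then show that the conditional entropy and the mutual information behave very differently at finite $c$.

\subsection{Classical geometries}
\label{sec:MIclassical}

Split $A$ into $X_1\cup V_1$ and $\bar A$ into $X_2\cup V_2$ as in section \ref{sec:bdy}, so that the four intervals form a zigzag around the cylinder. Suppose that the bulk has Cauchy slices of disk topology, or is a BTZ black hole with arbitrary boundary gravitons. Let $S_{\rm BH}$ be the entropy of the full circle, which is zero in the first case. For small $\eta$, we have
\begin{equation}
S(V_1\cup V_2)=\min\{S(V_1)+S(V_2),\ S(X_1)+S(X_2)+S_{\rm BH}\}\,.
\label{twophase}
\end{equation}
For the disk, this is the usual two-interval formula. For BTZ, the geodesics between any two corners have lengths \eqref{geod} with $y_2^\pm\to y_2^\pm+2\pi n$. Only the four that hug the sides of the zigzag have lengths tending to $-\infty$. The minimal surface must therefore use two of these, and the homology constraint adds the horizon to the pair $X_1,X_2$.

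Combining \eqref{twophase} with \eqref{defS}, we find in the null limit
\begin{equation}
\begin{aligned}
I(V_1:V_2)&=\max\{0,\ \cS(A)+\cS(\bar A)-S_{\rm BH}\}\,,\\
I(X_1:X_2)&=\max\{0,\ -\cS(A)-\cS(\bar A)-S_{\rm BH}\}\,.
\end{aligned}
\label{MIgeneral}
\end{equation}
Together with \eqref{main}, this expresses the mutual information through two swings and the outer horizon. It reduces to \eqref{CPformula} when $\cS(A)=\cS(\bar A)$ and $S_{\rm BH}=0$.

Within our class of spacetimes, that situation is exceptional. Suppose that $|\cS(A)|$ equals half of the larger mutual information for every $A$. The mutual informations are symmetric under $A\leftrightarrow\bar A$, so $|\cS(A)|=|\cS(\bar A)|$, and \eqref{MIgeneral} then forces the signs to agree. Now define, for an arc $I=(y,y')$ and its complement $\bar I=(y',y+2\pi)$,
\begin{equation}
w^\pm(I)=\frac{\psi_\pm(y',y+2\pi)}{\psi_\pm(y,y')}\,.
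\label{wdef}
\end{equation}
The condition $\cS(A)=\cS(\bar A)$ says that $w^+(I^+)=w^-(I^-)$, where $I^\pm$ are the two null projections of $A$. These arcs can be varied independently, so $w^\pm$ are constant. Since $w^\pm(\bar I)=1/w^\pm(I)$, the constant is one. This means $\psi_\pm(y+2\pi,y')=-\psi_\pm(y,y')$, so all solutions of Hill's equation are antiperiodic. As $\psi_\pm$ has no earlier zero, $F_\pm$ is a diffeomorphism from the circle to the projective line. The boundary stress tensor is therefore a conformal transform of the vacuum one.

\subsection{Finite central charge}
\label{sec:finitec}

So far we have taken $c\to\infty$ before $\eta\to0$. Since null limits often enhance quantum corrections, we should ask whether the order matters.

\paragraph{The conditional entropy is stable}
Consider a state $\rho$ of any unitary CFT with $c=\bar c$, and suppose that $U_\pm$ are smooth and $\psi_\pm>0$ on the closed diamond of $A$. Extending $F_\pm$ to diffeomorphisms of the circle, we obtain a conformal transform $\omega$ of the vacuum which has the same stress tensor as $\rho$ on $D(A)$. For any interval $B\subset D(A)$, the entropy $S_\omega(B)$ is given by \eqref{geod} with $\ell\to c/6$, up to a constant \cite{HLW}. Moreover, the modular Hamiltonian of $\omega$ on $B$ is a local integral of $T_{\pm\pm}$ \cite{CHM}, so it has the same expectation value in both states. The relative entropy is therefore just
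\begin{equation}
\Srel(B)\equiv S(\rho_B\|\omega_B)=S_\omega(B)-S_\rho(B)\,.
\label{Srel}
\end{equation}
(Reference states of this kind were used to derive energy inequalities in \cite{BCLR}.) We obtain the exact relation
\begin{equation}
S(R|X)=\frac c6\left[\log\frac{\psi_+(A)}{\psi_-(A)}+O(\eta)\right]-\Srel(V)+\Srel(X)\,.
\label{exact}
\end{equation}

Fix a small width $\eta_0$. Let $\tilde V$ be the interval ending at $p_2$ with extents $(\Delta y^+,\eta_0)$, and $\tilde X$ the interval starting at $p_1$ with extents $(\eta_0,\Delta y^-)$. For every $\eta\le\eta_0$, their diamonds contain $V$ and $X$ respectively. Relative entropy is nonnegative and monotonic under inclusion, so
\begin{equation}
|\Srel(V)-\Srel(X)|\le\max\{\Srel(\tilde V),\,\Srel(\tilde X)\}\qquad\text{for all }\eta\le\eta_0\,.
\label{uniform}
\end{equation}
The right-hand side does not depend on $\eta$.

Now take a family of holographic states whose classical limit obeys (i)--(iii). The intervals $\tilde V$ and $\tilde X$ are fixed, so by \eqref{Srel} we may compute the right-hand side of \eqref{uniform} at large $c$ with the maximin formula. By \eqref{nullS}, the result is $c$ times a quantity that vanishes as $\eta_0\to0$. Hence
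\begin{equation}
\lim_{c\to\infty}\ \limsup_{\eta\to0}\ \left|\frac{S(R|X)}{c}-\frac16\log\frac{\psi_+(A)}{\psi_-(A)}\right|=0\,,
\end{equation}
and \eqref{main} holds in either order of limits.

More can be said in two cases. If the two null segments have matter-free neighborhoods, the classical part of the bound vanishes for small $\eta_0$. The error is then at most the quantum correction to the entropies of two fixed intervals, which is $O(c^0)$ in semiclassical states \cite{FLM}. If $\rho$ agrees with $\omega$ on $D(A)$, there is no error at all, and the first equality in \eqref{main} is exact for every $c$. This includes the vacuum, its conformal transforms, and boosted thermal states on the line.

\paragraph{The mutual information is not}
By contrast, even in the vacuum,
\begin{equation}
\lim_{\eta\to0}I(V_1:V_2)=\infty\qquad\text{at any finite }c\,.
\label{MIdiv}
\end{equation}
The reason is that $T_{++}$ depends only on $y^+$, and the projections of $V_1$ and $V_2$ onto the $y^+$ circle are separated by gaps of size $\eta$.

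To prove \eqref{MIdiv}, let $I$ and $\bar I$ be the open arcs to which these projections tend. Since $\langle T_{++}T_{++}\rangle\neq0$, there are bounded Hermitian operators $a$ and $b$, built from $T_{++}$ and compactly supported in $I$ and $\bar I$, with $\langle ab\rangle\ne\langle a\rangle\langle b\rangle$. Let $a_j$ and $b_j$ be their images at integer times $j$ under the M\"obius flow that fixes the ends of $I$, and define
\begin{equation}
O_n=\frac1n\sum_{j=1}^na_jb_j\,.
\end{equation}
The mean of $O_n$ is $\langle ab\rangle$ in the vacuum, and $\langle a\rangle\langle b\rangle$ in the product of its two restrictions. The flow is conjugate to a dilatation, under which vacuum correlators cluster. The variance of $O_n$ therefore tends to zero in both states, and measuring $O_n$ distinguishes them with error probabilities that vanish as $n\to\infty$. For each $n$, this measurement is available in $V_1\cup V_2$ once $\eta$ is small enough. The mutual information is the relative entropy of these two states, and is at least that of the outcome distributions. The latter grows without bound, which proves \eqref{MIdiv}.

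This does not contradict \cite{CP}, who work at leading semiclassical order, but it shows that \eqref{CPformula} requires $c\to\infty$ to be taken first. Related light cone singularities were studied with replica methods in \cite{ABGH2,Kusuki}.

\section{Inner horizons from subregion entropies}
\label{sec:inner}

The second approach of \cite{CP} assumes a boundary dual for the inner horizon and deduces one for the swing. With \eqref{main} in hand, we can argue in the opposite direction.

Consider first the rotating Rindler geometry used there, which is BTZ with $\phi$ decompactified. Its dual is a boosted thermal state on the line, so \eqref{BTZ} holds for intervals of any size and for any $c$. For a long interval at constant time,
\begin{equation}
\lim_{\Delta\phi\to\infty}\frac{\cS(A)}{\Delta\phi}=\frac{r_-}{4G}\,.
\end{equation}
Thus the inner horizon gives the density of conditional entropy, just as the outer horizon gives the density of entanglement entropy.

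On the circle we cannot take long intervals, but finitely many short ones suffice. Let $M_\pm$ be the monodromy of Hill's equation around the circle. For BTZ,
\begin{equation}
\tr M_\pm=2\cosh\frac{\pi(r_+\pm r_-)}{\ell}\,,
\label{trM}
\end{equation}
and boundary gravitons do not change this trace because Hill's equation is conformally covariant \cite{SJY2}. Cut the $y^+$ circle into any three arcs $I_j=(y_j,y_{j+1})$, with $y_{j+3}=y_j+2\pi$. Let $B_j$ and $B_j'$ be intervals of equal width $\eta$ that project onto $I_j$ and $\bar I_j$. By \eqref{nullS}, the ratios \eqref{wdef} are cutoff-independent entropic quantities:
\begin{equation}
w^+_j\equiv w^+(I_j)=\lim_{\eta\to0}\exp\left(\frac6c\left[S(B_j')-S(B_j)\right]\right).
\end{equation}
We define $w_j^-$ in the same way, and suppress the label $\pm$ for the moment.

The values of any solution $f$ of Hill's equation at three points obey
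\begin{equation}
\psi(y_{j-1},y_j)\,f(y_{j+1})-\psi(y_{j-1},y_{j+1})\,f(y_j)+\psi(y_j,y_{j+1})\,f(y_{j-1})=0\,,
\label{Plucker}
\end{equation}
as one checks on the basis of solutions $\psi(y_{j-1},\cdot)$ and $\psi(y_j,\cdot)$. Write $a_j=\psi(y_j,y_{j+1})$, which has period three in $j$. The arc $(y_{j-1},y_{j+1})$ is the complement of $I_{j+1}$, so $\psi(y_{j-1},y_{j+1})=w_{j+1}a_{j+1}$. In terms of $g_j=a_{j+1}f(y_j)$, equation \eqref{Plucker} becomes the discrete Hill equation
\begin{equation}
g_{j+1}=w_{j+1}\,g_j-g_{j-1}\,.
\end{equation}
Three steps take us around the circle. Multiplying the three transfer matrices $\left(\begin{smallmatrix}w_j&-1\\1&0\end{smallmatrix}\right)$ gives
\begin{equation}
\tr M_\pm=2P_\pm\,,\qquad P_\pm\equiv\tfrac12\left(w^\pm_1w^\pm_2w^\pm_3-w^\pm_1-w^\pm_2-w^\pm_3\right).
\end{equation}
As a check, the vacuum has $w_j=1$ and $\tr M=-2$. Comparing with \eqref{trM}, we conclude that
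\begin{equation}
\frac{\operatorname{Length}(\gamma_{\rm in})}{4G}=\frac c6\,\Big|\operatorname{arccosh}P_+-\operatorname{arccosh}P_-\Big|\,,
\label{inner}
\end{equation}
while the sum of the two terms gives the outer horizon.

Equation \eqref{inner} expresses the inner horizon through twelve von Neumann entropies, at leading order in $c$, for any BTZ black hole with any boundary gravitons. Note that $w_j^+\neq1$ is precisely a violation of the identity $S(V_1)=S(V_2)$ on which \eqref{CPformula} was based. The same effect that spoils the mutual information formula thus measures both horizons.

\section{Discussion}

We have shown that the signed length of a swing surface, supplemented by the boost energy of matter on two light sheets, is the null limit of a conditional entropy. The identity holds for mixed and non-factorizing states, is nonlinear in the matter, and does not depend on the order of the null and semiclassical limits. We end with three questions that it leaves open.

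\paragraph{Seeing behind horizons?}
The bench can lie behind a horizon \cite{CP,SY}, while the geodesics that compute $\cS(A)$ hug the boundary. Equation \eqref{main} reconciles these facts as a Gauss law: the boundary stress tensor fixes the combination of length and matter energy. Section \ref{sec:nogo} shows that no function of $\rho_A$ separates the two. It would be interesting to find a simple observable of the full boundary that does.

\paragraph{Counting states}
Equation \eqref{inner} does not identify the inner horizon with a unitary invariant of the global state, as envisaged in \cite{CP}, nor with a count of microstates. For the planar black hole, state merging does supply an operational meaning. We do not know a similar task for the compact one.

\paragraph{The flat theory}
In \eqref{flat}, the conditional entropy has a finite limit although $S(V)$ and $S(X)$ separately diverge. The regions $V$ and $X$ extend over times $\Delta u\sim\ell$, far outside the band that becomes null infinity. Finding an intrinsically Carrollian description of the merging protocol, perhaps through the flipped representation of \cite{SY}, remains an open problem.

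\appendix

\section{The entropy of a nearly null interval}
\label{app:maximin}

In this appendix, we prove \eqref{nullS} from assumptions (i)--(iii). Let $N$ be the closed null segment to which the intervals $B_\eta$ tend. Throughout, $\epsilon\to0$ is taken before $\eta\to0$.

\subsection{Two consequences of causality}
\label{app:causal}

First, we show that $\psi_+(y,y')>0$ for $0<y'-y<2\pi$. If this failed, then on a slightly longer interval, still shorter than $2\pi$, the operator $-\partial^2+U_+$ would have a negative lowest Dirichlet eigenvalue. Its eigenfunction $\zeta$ is positive in the interior and obeys $\int(\zeta'^2+U_+\zeta^2)<0$. For constants $a,\mu>0$, consider the curve
\begin{equation}
z=a\,\zeta(y^+)\,,\qquad \frac{dy^-}{dy^+}=-a^2\left(\zeta'^2+U_+\zeta^2+\mu\right).
\end{equation}
By \eqref{FG}, its tangent has squared norm $-a^2\mu+O(a^{2+\delta})$ with respect to $\bar g$, so it is timelike for small $a$. For small $\mu$, however, its net displacement in $y^-$ is small and positive. Its endpoints are then spacelike separated on the boundary, contradicting (ii). The argument for $\psi_-$ is identical.

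Second, we show that every causal curve with both ends on $N$ lies in $N$. Continue such a curve a little to the future along the boundary null line through $N$, keeping $\Delta y^+<2\pi$. The new endpoints are not timelike separated on the boundary. By (ii), the extended curve cannot be deformed into a timelike one, so it is an unbroken null geodesic of $\bar g$.\footnote{To apply this standard fact at the boundary, double the completion across $z=0$. The doubled metric is $C^2$ by (i), the boundary is totally geodesic, and timelike curves in the double fold back to timelike curves.} Its final portion lies along the boundary null line, and hence so does all of it.

Global hyperbolicity and the limit curve theorem now give the property we will use:
\begin{quote}
For every neighborhood $\cU$ of $N$, there is a smaller neighborhood $\cU'$ such that causal curves with both ends in $\cU'$ stay in $\cU$.
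\end{quote}
Otherwise, a sequence of curves that leave $\cU$, with ends approaching $N$, would accumulate on a causal curve that has its ends on $N$ but does not lie in it.

\subsection{Comparison metrics}

Let $g_\kappa$ be the Ba\~nados metric with potentials $U_\pm+\kappa$. Fix $\kappa>0$ small enough that the solutions $\psi_+^{\pm\kappa}$ of the shifted Hill equations are still positive on a neighborhood of $[y_a,y_b]$. From \eqref{FG},
\begin{equation}
\bar g_{\pm\kappa}-\bar g=\pm\kappa z^2\left[(dy^+)^2+(dy^-)^2\right]+O(z^{2+\delta})\,,
\end{equation}
and the remainder has only $y$ components. In a sufficiently small neighborhood $\cU$ of $N$, we therefore have the inequality of quadratic forms
\begin{equation}
g_{-\kappa}\le g\le g_\kappa\,,
\label{sandwich}
\end{equation}
which is strict except on multiples of $\partial_z$. Shrinking $\cU$ if necessary, both comparison metrics admit Poincar\'e coordinates \eqref{Roberts} on it. In these metrics, the geodesics between the two anchor points have lengths
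\begin{equation}
L_{\pm\kappa}=\ell\left[\log\frac{\eta\,\psi_+^{\pm\kappa}(y_a,y_b)}{\epsilon^2}+o(1)\right],
\end{equation}
where we used \eqref{geod} and $\psi_-^{\pm\kappa}=\eta+O(\eta^3)$. We will show that for small $\eta$,
\begin{equation}
L_{-\kappa}\le4G\,S(B_\eta)\le L_\kappa\,.
\label{bounds}
\end{equation}
Sending $\eta\to0$ and then $\kappa\to0$ gives \eqref{nullS}.

\subsection{Upper bound}

Work in the Poincar\'e coordinates of $g_\kappa$, and take the geodesic through the two anchor points. It is the bifurcation surface of an AdS-Rindler wedge, which has depth $O(\sqrt\eta)$ and lies in $\cU$ for small $\eta$. The horizon of this wedge is ruled by broken null curves. Each runs from the past tip of the boundary diamond to a point of the geodesic, and from there to the future tip. Label these curves by arc length $s$ along the geodesic. The horizon has no expansion, so the metric induced on it by $g_\kappa$ is $ds^2$.

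By \eqref{sandwich}, the broken curves are timelike with respect to $g$. Let $\Sigma$ be any achronal Cauchy slice through the anchor points. The two tips lie on opposite sides of $\Sigma$, since they are timelike separated from an anchor. Each broken curve therefore crosses $\Sigma$ exactly once. The crossing points form a curve on $\Sigma$ that joins the anchors and is homologous to $B_\eta$. Its $g_\kappa$-length is $\int ds=L_\kappa$, so its $g$-length is at most $L_\kappa$. Since $\Sigma$ was arbitrary, the upper bound in \eqref{bounds} follows.

\subsection{Lower bound}

It suffices to exhibit one slice on which every competing curve has length at least $L_{-\kappa}$. Work now in the Poincar\'e coordinates $(Z,x^\pm)$ of $g_{-\kappa}$. Join the projections of the two anchors to $Z=0$ by a straight segment. Extend it at each end by a segment of length $d$ at constant $x^+-x^-$, so that both $x^+$ and $x^-$ increase along the resulting broken line $C$. Then define
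\begin{equation}
P=C\times\{0\le Z\le d\}\,.
\end{equation}
We fix $d$, independently of $\eta$, so small that $P\subset\cU'$ for all small $\eta$.

The surface $P$ is achronal with respect to $g$. Indeed, a timelike curve between two of its points would stay in $\cU$ by appendix \ref{app:causal}, and would be timelike for $g_{-\kappa}$ by \eqref{sandwich}. Its projection to $Z=0$ would then be a timelike curve between two points of $C$, which is impossible. Let $\Sigma_0$ be a Cauchy slice to the past of $P$, and set
\begin{equation}
\Sigma=\partial I^-(\Sigma_0\cup P)\,.
\end{equation}
This is the boundary of a past set and lies between two Cauchy slices, so it is an achronal Cauchy slice. It contains $P$ because $P$ is achronal.

With $\sigma$ the proper length along $C$, the metric induced on $P$ by $g_{-\kappa}$ is $\ell^2(dZ^2+d\sigma^2)/Z^2$. Thus $P$ is a coordinate rectangle in the hyperbolic plane, and by \eqref{sandwich} lengths on $P$ measured with $g$ are at least the hyperbolic ones. Any competing curve on $\Sigma$ has a component joining the two anchors, and there are two possibilities.

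If this component stays in $P$, its length is at least the hyperbolic distance between the anchors, which is $L_{-\kappa}$. If it leaves $P$, then its first and last portions each run from an anchor to the edge of the rectangle. Each anchor lies at height $Z\sim\epsilon$ inside a half-disk of radius $d$ contained in the rectangle. The two portions together therefore have length at least $2\ell\log(d/\epsilon)-O(1)$, uniformly in $\eta$. The rest of the curve has nonnegative length, since $\Sigma$ is achronal. For small $\eta$, the total exceeds $L_{-\kappa}=\ell\log(\eta/\epsilon^2)+O(1)$. This proves the lower bound in \eqref{bounds}.

Finally, suppose $g$ is exactly a Ba\~nados metric near $N$. The lower bound then holds with $\kappa=0$. So does the upper bound, because the geodesic \eqref{geod} is itself an HRT candidate. Hence \eqref{geod} is exact for all sufficiently small $\eta$, as stated below \eqref{nullS}.

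\end{document}
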